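# The Novikov conjecture on Cheeger spaces: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Leichtnam, Mazzeo and Piazza state that the signature of a Cheeger space is a stratified homotopy invariant and a cobordism invariant, and that the strong Novikov conjecture implies stratified homotopy invariance of its higher signatures. We give a short sheaf-theoretic proof of these invariance statements for all Cheeger spaces, with the ideal boundary condition carried along. The original statement also asserts that this boundary condition is irrelevant. We show by a four-dimensional example that this assertion is false, and we prove it for a class of spaces that includes all Witt spaces and all spaces of depth one.

## 1. Results

A *Cheeger space* is a compact Thom–Mather stratified pseudomanifold $X$ that admits a *self-dual mezzoperversity* $\mathcal W$. This is an inductive choice, along each stratum of odd codimension, of a flat Lagrangian subbundle of the middle $L^2$-cohomology of the link. All Cheeger spaces here are oriented. The pair $(X,\mathcal W)$ has a signature and a class $L(X,\mathcal W)\in H_*(X;\mathbb Q)$. For $r:X\to B\Gamma$, its *higher signatures* are the numbers $\langle\alpha,r_*L(X,\mathcal W)\rangle$ with $\alpha\in H^*(B\Gamma;\mathbb Q)$.

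In a *stratified homotopy equivalence*, both maps send each stratum into a stratum of the same codimension, and the homotopies keep each point in its stratum. The *strong Novikov conjecture* for $\Gamma$ says that the assembly map $\beta:K_*(B\Gamma)\to K_*(C_r^*\Gamma)$ is rationally injective.

### Previous work

The main theorem of [ALMP] reads:

> Every Cheeger space has a signature, depending only on its stratified homotopy class and invariant under Cheeger space cobordism. If its fundamental group satisfies the strong Novikov conjecture, then its higher signatures are stratified homotopy invariants.

Theirs is the only proof I know that addresses this generality. It uses smoothing of stratified maps, Hilsum–Skandalis operators on domains with ideal boundary conditions, K-homology classes of singular signature operators, finite propagation speed, and the Moscovici–Wu Chern character.

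Witt spaces were treated analytically in [ALMP-W]. Friedman and McClure [FM] constructed their symmetric signature. Banagl, Laures and McClure [BLM] gave a topological proof for the narrower class of IP-spaces, using Quinn spectra. Liu [Liu] constructs $C^*$-algebraic signatures of non-Witt spaces from chain complexes.

### What is proved here

**Theorem A.** *Let $X$ and $Y$ be Cheeger spaces, of any dimension and depth.*

1. *$\operatorname{sign}(X,\mathcal W)$ is invariant under cobordisms carrying a self-dual mezzoperversity that extends those on the boundary.*
2. *A continuous, orientation-preserving stratified homotopy equivalence $f:X\to Y$ induces a bijection $\mathcal W\mapsto f^*\mathcal W$ between self-dual mezzoperversities, and $\operatorname{sign}(X,f^*\mathcal W)=\operatorname{sign}(Y,\mathcal W)$.*
3. *If $\Gamma$ satisfies the strong Novikov conjecture, then for every such $f$ and every $r:Y\to B\Gamma$,*
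$$(rf)_*L(X,f^*\mathcal W)=r_*L(Y,\mathcal W)\quad\text{in }H_*(B\Gamma;\mathbb Q).$$

The quoted theorem consists of Theorem A together with the assertion that these invariants do not depend on $\mathcal W$ ([ALMP, §4.4], following [Ban2, Theorem 4.1]). **I do not prove that assertion in general, because it is false.**

**Theorem B.**

1. *There is a four-dimensional Cheeger space with two self-dual mezzoperversities, of signatures $0$ and $1$. Moreover, if mezzoperversities are forgotten, no Cheeger cobordism invariant extends the signature of manifolds.*
2. *If every stratum in the closure of the non-Witt strata of $X$ has odd codimension, then $L(X,\mathcal W)$ and $\operatorname{sign}(X,\mathcal W)$ are independent of $\mathcal W$. This holds for all Witt spaces and all Cheeger spaces of depth one.*

Theorem A shows that the *set* of signatures of $X$ is a stratified homotopy invariant. Under the strong Novikov conjecture, so is the set of classes $r_*L(X,\mathcal W)$. Whenever these sets are singletons, as the quoted theorem presupposes, we obtain its conclusions as stated.

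### What is new

The new contributions are the proof of Theorem A and, as far as I know, Theorem B(1). The proof rests on three observations.

- A stratified homotopy equivalence induces a tensor equivalence of constructible derived categories, and Verdier duality is determined by the tensor structure.
- A small smooth map pushes every constructible sheaf onto a cubical grid.
- On a polyhedron, every self-dual sheaf is rationally Witt equivalent to a sum of framed manifolds.

Index theory is then needed only for closed smooth manifolds. None of the analytic constructions listed above is used, no spectra are constructed, and no result of [ALMP] is invoked.

Several ideas come from earlier work. L-classes and symmetric signatures of self-dual sheaves go back to [CS, CSW]. Homotopy invariance of constructible sheaves is well known [HPT]. Proposition 4 is a rational counterpart of Woolf's theorem that constructible Witt groups form a homology theory [Wo]; we prove it directly. Reduction to manifolds by bordism appears in [Mi, Ban3].

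## 2. Background

### 2.1. Forms

We use standard sheaf theory over $\mathbb R$ [KS, Bo]. We also use Thom's first isotopy lemma: a proper map from a Whitney stratified set that is smooth, and submersive on each stratum, is a locally trivial stratified bundle [GM]. As in [ALMP], we realize compact Thom–Mather spaces as Whitney stratified subsets of $\mathbb R^N$ [Te].

Let $\mathcal D(Z)$ be the bounded derived category of complexes whose cohomology sheaves are locally constant of finite rank on each stratum of $Z$. Write $\omega_Z$ for the dualizing complex and $D$ for Verdier duality.

A *form of dimension $n$* is an object $K\in\mathcal D(Z)$ with a symmetric pairing $K\otimes K\to\omega_Z[-n]$ whose adjoint $K\to DK[-n]$ is an isomorphism. The basic example is $\mathbb R_M$ on an oriented $n$-manifold. For compact $Z$, Verdier duality gives
$$\operatorname{Hom}(E,\omega_Z[-n])=H^n(Z;E)^*.\tag{1}$$
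So the pairing is the same thing as a functional $t:H^n(Z;K\otimes K)\to\mathbb R$. The *signature* of $K$ is that of the resulting pairing on $H^{n/2}(Z;K)$ if $4\mid n$, and is $0$ otherwise.

We use three standard operations on forms.

- *Shift.* $K[-2]$ is a form of dimension $n+4$ with the same signature.
- *Push-forward.* If $g$ is proper and $Rg_*K$ is constructible, then $Rg_*K$ is a form of dimension $n$.
- *Slice.* Let $J$ be an interval or $\mathbb R^k$. Pull-back along $p:F\times J\to F$ is an equivalence onto the complexes whose cohomology sheaves are locally constant along $J$, with inverse $Rp_*$ [KS, 2.7.8]. Since $\omega_{F\times\mathbb R^k}=p^*\omega_F[k]$, forms of dimension $n$ on $F\times\mathbb R^k$ correspond to forms of dimension $n-k$ on $F$.

### 2.2. Mezzoperversities as sheaves

An *SD sheaf* [Ban1] on an oriented $n$-dimensional pseudomanifold is a form $S$ of dimension $n$ such that:

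- **(a)** on the regular part, $S$ is $\mathbb R$ with the orientation pairing;
- **(b)** on a singular stratum of codimension $k$, its stalk cohomology lies in degrees $0\le i<k/2$.

We use the following translation of definitions [ABLMP, §§4–5]. Sheafifying the $L^2$ de Rham complex of $\mathcal W$ gives a complex $S_{\mathcal W}$ of soft sheaves, with that de Rham complex as its global sections. The assignment $\mathcal W\mapsto S_{\mathcal W}$ is a bijection from self-dual mezzoperversities to isomorphism classes of SD sheaves. At a point $x$ of codimension $2l+1$, the chosen Lagrangian is the stalk $\mathcal H^l(S_{\mathcal W})_x$, viewed inside the cohomology of the link.

The analytic and sheaf-theoretic pairings agree. Indeed, for self-dual $\mathcal W$, Stokes' formula $\int d(u\wedge v)=0$ holds on the $L^2$ complex [ALMP-H]. By softness, $DS_{\mathcal W}$ is represented by $U\mapsto\Gamma_c(U;S_{\mathcal W})^*$. Hence $\int u\wedge v$ defines a morphism $S_{\mathcal W}\to DS_{\mathcal W}[-n]$, which is the orientation pairing on the regular part. Such a morphism is determined by its restriction to the regular part [ABLMP, §1]. So $\operatorname{sign}(X,\mathcal W)$ is the signature of the form $S_{\mathcal W}$.

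From now on we work only with sheaves.

### 2.3. Witt groups

Let $W_n(Z)$ be Balmer's Witt group of $\mathcal D(Z)$, that is, forms of dimension $n$ modulo metabolic forms. Exact duality-preserving functors induce homomorphisms of Witt groups. The signature identifies $W_n(\mathrm{pt})$ with $\mathbb Z$ if $4\mid n$; otherwise $W_n(\mathrm{pt})=0$.

Let $Z'\subset Z$ be a closed union of strata. Restriction to $Z\setminus Z'$ has a fully faithful left adjoint, extension by zero, so it is a Verdier localization with kernel $\mathcal D(Z')$. Balmer's theorem for duality-preserving localizations in which $2$ is invertible ([Bal, Theorem 6.2], [BW, Theorem 2.1]) gives an exact sequence
$$W_n(Z')\longrightarrow W_n(Z)\longrightarrow W_n(Z\setminus Z').\tag{2}$$

### 2.4. Closed manifolds

"Framed" will mean closed, smooth and stably framed. By Pontryagin–Thom and Serre [Se], $(M,g)\mapsto g_*[M]$ is an isomorphism
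$$\Omega_d^{\rm fr}(B)\otimes\mathbb Q\cong H_d(B;\mathbb Q)\tag{3}$$
for every CW complex $B$.

Put $\Lambda=\mathbb R\Gamma$. Let $L_n(\Lambda)$ be the Witt group of finite free $\Lambda$-complexes with a nondegenerate hermitian pairing into $\Lambda[-n]$. As $\frac12\in\Lambda$, this is Ranicki's $4$-periodic L-group: both groups consist of nondegenerate forms modulo the boundaries of possibly degenerate ones [Ra, Bal].

For a closed oriented manifold with a map $g:M\to B\Gamma$, Mishchenko's symmetric signature $\sigma(M,g)$ is the class of the twisted cochain complex $C^*(M;\Lambda)$ with its cup product pairing. It is a bordism invariant. By (3), the rule $A(g_*[M])=\sigma(M,g)$ for framed $M$ therefore defines a linear map
$$A:\bigoplus_{d\equiv n\ (4)}H_d(B\Gamma;\mathbb Q)\longrightarrow L_n(\Lambda)\otimes\mathbb Q .$$

**Classical fact.** *The strong Novikov conjecture implies that $A$ is injective.*

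This is the Mishchenko–Kasparov theorem for manifolds ([Ka, KM, HR]; see also [LN, Theorem D]). In detail, there is a homomorphism $L_n(\Lambda)\to K_n(C_r^*\Gamma)\otimes\mathbb Q$ that sends $\sigma(M,g)$ to a multiple of $\beta(g_*[D_M])$, where $D_M$ is the signature operator. For framed $M$, the Chern character of $[D_M]$ is a multiple of $[M]$. Both factors are nonzero and depend only on $\dim M$. So $A$ followed by this homomorphism is $\beta\circ\operatorname{ch}^{-1}$, rescaled in each degree.

## 3. Stratified homotopy equivalences

**Lemma 1.** *Let $f:X\to Y$ be a stratified homotopy equivalence of compact stratified pseudomanifolds.*

1. *The map $f^*:H^*(Y;E)\to H^*(X;f^*E)$ is an isomorphism for every bounded complex $E$ whose cohomology sheaves are locally constant on strata, of any rank.*
2. *If $(K,t)$ is a form on $Y$, then $(f^*K,\ t\circ(f^*)^{-1})$ is a form on $X$ with the same signature.*
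3. *If $f$ preserves orientation, this construction is a bijection on isomorphism classes of SD sheaves.*

*Proof.* Let $H:Y\times[0,1]\to Y$ be a stratified homotopy and $p$ the projection to $Y$. For $E$ as in part 1, the cohomology sheaves of $H^*E$ are locally constant along $[0,1]$. Thus $H^*E\cong p^*Rp_*H^*E$, and so $H_0^*E\cong H_1^*E$ naturally in $E$. The same holds on $X$. Hence $f^*$ is an equivalence between the categories of such complexes, and it restricts to an equivalence $\mathcal D(Y)\to\mathcal D(X)$. Part 1 follows because $H^i(Y;E)=\operatorname{Hom}(\mathbb R_Y,E[i])$.

By (1) and Yoneda's lemma, $(K,t)$ is nondegenerate if and only if
$$\operatorname{Hom}(E,K)\longrightarrow H^n(Y;E\otimes K)^*,\qquad a\longmapsto t\circ(a\otimes1)_*,$$
is bijective for every $E\in\mathcal D(Y)$. The equivalence $f^*$ preserves tensor products and cohomology. It therefore preserves this condition, the symmetry of $t$, and the pairing on cohomology. This proves part 2.

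Condition (b) is preserved because $f$ preserves codimension. Condition (a) says that $S=\mathbb R$ on $Y_{\rm reg}$ and that the composite
$$H_c^n(Y_{\rm reg})\longrightarrow H^n(Y;S\otimes S)\xrightarrow{\ t\ }\mathbb R$$
is integration. This is preserved because $f:X_{\rm reg}\to Y_{\rm reg}$ is an orientation-preserving proper homotopy equivalence. A stratified homotopy inverse of $f$ gives the inverse bijection. ∎

Defining $f^*\mathcal W$ by $S_{f^*\mathcal W}=f^*S_{\mathcal W}$ proves **Theorem A(2)**.

## 4. Cobordism and the L-class

**Lemma 2.** *Let $Z$ be a stratified space that is compact outside a cylindrical end $F\times(0,\infty)$, with $F$ compact. For any form $K$ on $Z$, the slice $K_F$ has signature zero.*

*Proof.* We may assume that $K$ has dimension $2m+1$ with $m$ even. Consider the exact sequence
$$H^m(Z;K)\xrightarrow{\ a\ }H^m(F;K_F)\xrightarrow{\ \delta\ }H_c^{m+1}(Z;K).$$
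The first group is the dual of the last. The map $\delta$ is the isomorphism $H^m(F;K_F)\cong H_c^{m+1}(F\times(0,\infty);K)$ followed by extension by zero, so $\langle x,\delta y\rangle=\pm\langle ax,y\rangle$. Therefore $(\operatorname{im}a)^\perp=\ker\delta=\operatorname{im}a$, and the signature vanishes. ∎

The interior of a cobordism as in Theorem A(1) carries an SD sheaf: apply §2.2 to the double and restrict. Its slices at the ends are the given SD sheaves, with opposite orientations. So Lemma 2 proves **Theorem A(1)**.

Now let $K$ be a form on a compact Whitney stratified set $Z$. Call $\phi:Z\to S^k$, $k\ge1$, *smooth* if it extends smoothly to a neighbourhood of $Z$. Call $y\in S^k$ *regular* if it is a regular value on every stratum. Regular values are dense by Sard's theorem, and form an open set by Whitney's condition (a).

By the isotopy lemma, $\phi$ is a product over a disc about a regular value $y$. Let $s(K,\phi)$ be the signature of the slice of $K$ on $\phi^{-1}(y)$. It has three properties.

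- **(s1)** *It is the signature of the stalk $(R\phi_*K)_y$.* This is proper base change.
- **(s2)** *It depends only on the class of $K$ in $W_n(Z)$, and is additive.* Indeed, $E\mapsto(R\phi_*E)_y$ is an exact duality-preserving functor on $\mathcal D(Z)$.
- **(s3)** *It is independent of $y$ and depends only on the homotopy class of $\phi$.*

To prove (s3), take two homotopic maps with regular values. Compose one map with a rotation so that the two values agree. Choose a smooth homotopy $Z\times\mathbb R\to S^k$ that is stationary outside $[0,1]$. Both signatures are locally constant in $y$, so we may move $y$ slightly to make it regular for the homotopy. Now apply Lemma 2 to the fibre of the homotopy.

Following Thom, the *L-class* of $K$ is the class $L(K)\in H_*(Z;\mathbb Q)$ such that
$$\langle\phi^*u,\ L(K)\times[V]\rangle=s(K\boxtimes\mathbb R_V,\phi)\tag{4}$$
whenever $V$ is a point or a sphere and $\phi:Z\times V\to S^k$ is smooth. Here $u$ is the orientation class of $S^k$. The class is unique, because the classes $\phi^*u$ span $H^k(Z\times V;\mathbb Q)$ when $\dim(Z\times V)<2k-1$ [Se]. Its existence is reproved in Proposition 5.

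If $K=S_{\mathcal W}$, a regular fibre inherits its links and a mezzoperversity from $X\times V$. By the description of the Lagrangians as stalks in §2.2, its SD sheaf is the slice. Thus (4) is the definition of the L-class in [ALMP, §5.1], and $L(X,\mathcal W)=L(S_{\mathcal W})$.

## 5. Reduction to framed manifolds

**Lemma 3.** *Let $Z\subset\mathbb R^N$ be a compact Whitney stratified set. There are smooth maps $c:\mathbb R^N\to\mathbb R^N$, arbitrarily $C^0$-close to the identity, such that $Rc_*E$ is constructible with respect to an arbitrarily fine cubical grid for every $E\in\mathcal D(Z)$.*

*Proof.* After rescaling, it suffices to use a unit grid and to move each coordinate by at most $1$.

For nonempty $I\subset\{1,\dots,N\}$, let $C_I\subset\mathbb R^I$ be the set of critical values of the coordinate projection $p_I$ on the strata of $Z$. It has measure zero by Sard's theorem, and is compact by Whitney's condition (a). After a generic translation of $Z$, each $C_I$ misses $\mathbb Z^I$. Choose $0<\eta<\frac12$ such that each $C_I$ has sup-distance greater than $\eta$ from $\mathbb Z^I$.

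Choose a smooth nondecreasing $h:\mathbb R\to\mathbb R$ with $h(x+1)=h(x)+1$ that maps $(-\eta,\eta)$ bijectively onto $(-\frac12,\frac12)$ and equals $\frac12$ on $[\eta,1-\eta]$. Put $c=h\times\dots\times h$.

Let $e$ be an open cell of the grid with vertices $(\mathbb Z+\frac12)^N$, and let $I$ be its set of free coordinates. Then $c^{-1}(e)=e'\times Q$. Here $e'\subset\mathbb R^I$ is an open cube of radius $\eta$ about an integer point, which $c$ maps homeomorphically onto $e$. The factor $Q$ is a product of intervals $[m+\eta,m+1-\eta]$, which $c$ collapses.

An open face $Q'$ of $Q$ fixes some set $J$ of coordinates at distance $\eta$ from integers. By the choice of $\eta$, the projection $p_{I\cup J}$ is a submersion on each stratum of $Z$ at all points of $e'\times Q'$. So $Z$ is transverse to each $e'\times Q'$, and $Z\cap(e'\times Q)\to e'$ is a proper stratified submersion. By the isotopy lemma and proper base change, the cohomology sheaves of $Rc_*E$ are locally constant of finite rank on $e$. ∎

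For a compact polyhedron $P$, we allow complexes that are constructible for any PL triangulation. Thus $W_n(P)$ is the direct limit over subdivisions. Let $M$ be a smoothly triangulated framed manifold of dimension $d\equiv n\pmod 4$, and let $g:M\to P$ be a PL map. Write $[M,g]\in W_n(P)$ for the class of $Rg_*\mathbb R_M[(d-n)/2]$.

**Proposition 4.** *For every form $K$ of dimension $n$ on a compact polyhedron $P$, some positive multiple of $[K]$ is a finite sum of classes $[M,g]$.*

*Proof.* We induct on $d=\dim P$, starting with the empty polyhedron. Triangulate $P$ so that $K$ is constructible. On an oriented open $d$-simplex $e$, the slice of $K$ is a form of dimension $n-d$ on a point. Let $s_e$ be its signature, and put
$$z(K)=\sum_e s_e\,e .$$

This chain is a cycle. Indeed, the open star of an open $(d-1)$-simplex $\tau$ is the product of $\tau$ with the open cone on the finite set of adjacent $d$-simplices. Lemma 2, applied to the slice on that cone, gives $\sum_e[e:\tau]\,s_e=0$.

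The class $z(K)\in H_d(P;\mathbb Z)$ is additive in $K$ and unchanged by subdivision. It vanishes unless $d\equiv n\pmod4$. If $g:M^d\to P$ is simplicial, the stalk of $Rg_*\mathbb R_M$ over $e$ has one summand $\langle\pm1\rangle$ for each simplex mapping onto $e$, with sign the local degree. Hence $z(Rg_*\mathbb R_M)=g_*[M]$.

By (3) and simplicial approximation, $q\,z(K)=g_*[M]$ for some $q\ge1$, some framed $M^d$ and some PL map $g$. If $z(K)=0$, take $M$ empty. Then $q[K]-[M,g]$ is represented by a form $K'$ with $z(K')=0$.

Subdivide so that $K'$ is constructible. There are no $(d+1)$-simplices, so all the signatures $s_e$ of $K'$ vanish. Since the signature detects $W_{n-d}(\mathrm{pt})$, the class of $K'$ restricts to zero on the union of the open $d$-simplices. By (2) it comes from the $(d-1)$-skeleton, where the induction hypothesis applies. ∎

## 6. The higher signatures

Let $Z$ be compact and let $r:Z\to B\Gamma$ be a map. Let $\mathcal L$ be the local system whose stalks are the real vector spaces spanned by the fibres of the associated $\Gamma$-covering. These stalks are free right $\Lambda$-modules of rank one. They carry the flat hermitian form $(x\gamma,x\gamma')\mapsto\gamma^{-1}\gamma'$. Put
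$$C(E)=R\Gamma(Z;E\otimes\mathcal L).$$
For a form $(K,t)$, the cup product and this hermitian form give a hermitian pairing
$$C(K)\otimes_{\mathbb R}C(K)\longrightarrow R\Gamma(Z;K\otimes K)\otimes\Lambda\xrightarrow{\ t\otimes1\ }\Lambda[-n].\tag{5}$$

**Proposition 5.** *Let $K$ be a form of dimension $n$ on a compact Whitney stratified set $Z$. Then $C(K)$ is equivalent to a finite free complex, the pairing (5) is nondegenerate, and its class $\sigma(K,r)$ satisfies*
$$\sigma(K,r)=A(r_*L(K))\quad\text{in }L_n(\Lambda)\otimes\mathbb Q .$$

*Proof.* Since $Z$ is compact and locally contractible, there is a retraction $\rho:U\to Z$ of an open neighbourhood. Take $c$ from Lemma 3, and let $P$ be the union of the closed grid cubes that meet $c(Z)$. For a fine enough grid, $U$ contains $P$ and all segments $[x,c(x)]$ with $x\in Z$. Thus $\rho c\simeq\mathrm{id}_Z$. Proposition 4 gives $q\ge1$ and a relation
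$$q\,[Rc_*K]=\sum_j[M_j,g_j]\quad\text{in }W_n(P).\tag{6}$$
We compute both sides of the desired formula from (6).

*Step 1: the symmetric signature.* On $P$, define $C$ using the map $r\rho$. Applying the construction (5) to the evaluation $E\otimes DE\to\omega_P$ gives a natural transformation of exact functors
$$\theta_E:C(DE)\longrightarrow\operatorname{RHom}_\Lambda(C(E),\Lambda).$$

Suppose that $E$ is supported in a closed simplex. Then so is $DE$, and the covering is trivial there. Hence $C(E)=R\Gamma(P;E)\otimes\Lambda$ is finite free, and $\theta_E$ is the Verdier duality isomorphism tensored with $\Lambda$.

Every constructible $E$ is a finite iterated extension of such complexes, namely the extensions by zero of its restrictions to open simplices. So $C(E)$ is always equivalent to a finite free complex, and $\theta_E$ is always an isomorphism by the five lemma. Since the cup product is graded commutative, $C$ is a duality-preserving functor. It therefore induces a homomorphism $W_n(P)\to L_n(\Lambda)$.

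By the projection formula, this homomorphism sends $[M,g]$ to the class of $C^*(M;\Lambda)$ with its cup product pairing, which is $\sigma(M,r\rho g)$. The projection formula and $\rho c\simeq\mathrm{id}_Z$ also identify $C(Rc_*K)$ with $C(K)$, pairings included. This proves the first two assertions, and (6) gives
$$q\,\sigma(K,r)=\sum_j\sigma(M_j,r\rho g_j)=A\Big(r_*\sum_j(\rho g_j)_*[M_j]\Big).\tag{7}$$

*Step 2: the L-class.* We show that $q^{-1}\sum_j(\rho g_j)_*[M_j]$ satisfies (4). Together with (7), this finishes the proof.

Given $\phi:Z\times V\to S^k$, choose a smooth map $\psi:U\times V\to S^k$ homotopic to $\phi\circ(\rho\times1)$. Then $\psi\circ(c\times1)$ is smooth on $Z\times V$ and homotopic to $\phi$. The relation (6) holds for some single triangulation of $P$, and a triangulation is a Whitney stratification. It remains valid after applying $-\boxtimes\mathbb R_V$. By (s3), (s1) and (s2),
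$$q\,s(K\boxtimes\mathbb R_V,\phi)=q\,s(Rc_*K\boxtimes\mathbb R_V,\psi)=\sum_j s(Rg_{j*}\mathbb R_{M_j}\boxtimes\mathbb R_V,\psi).$$

Fix one pair $(M,g)=(M_j,g_j)$, and choose a smooth map $\chi:M\times V\to S^k$ homotopic to $\psi\circ(g\times1)$. Identify $M$ with the graph $G\subset M\times U$ of $g$. This graph is Whitney stratified by the simplices of a triangulation on which $g$ is linear, since each closed simplex is smoothly embedded. On $G\times V$, both $\chi$ and $\psi\circ(g\times1)$ are restrictions of smooth maps on $M\times U\times V$. By (s1) and (s3), the $j$-th term of the sum is therefore the signature of a regular fibre of $\chi$.

That fibre is a framed manifold. If it has positive dimension, its signature vanishes by Hirzebruch's signature theorem. If it has dimension zero, its signature is $\deg\chi$. In every case the $j$-th term equals
$$\langle\chi^*u,[M]\times[V]\rangle=\langle\phi^*u,\ (\rho g)_*[M]\times[V]\rangle .$$
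Summing over $j$ gives (4). ∎

**Proof of Theorem A(3).** Let $S=S_{\mathcal W}$. By Lemma 1(1), applied to $S\otimes\mathcal L$, the map $f^*:C(S)\to C(f^*S)$ is a quasi-isomorphism of $\Lambda$-complexes. It preserves the pairings (5), because the cup product is natural and the functional on $X$ was defined as $t\circ(f^*)^{-1}$. Hence $\sigma(f^*S,rf)=\sigma(S,r)$. By Proposition 5,
$$A\big((rf)_*L(X,f^*\mathcal W)\big)=A\big(r_*L(Y,\mathcal W)\big),$$
and $A$ is injective by §2.4. ∎

This completes the proof of Theorem A.

## 7. Dependence on the mezzoperversity

**Proof of Theorem B(1).** Let $\Delta$ be a closed triangle. Form $X$ from $\Delta\times T^2$ by collapsing each torus over $\partial\Delta$ to a point. Stratify $X$ by the regular part $\operatorname{int}\Delta\times T^2$, the three open edges, and the three vertices. The edges have codimension $3$ and link $T^2$. The vertices have codimension $4$, and their link is the suspension of $T^2$.

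This is a smoothly stratified pseudomanifold. A model is
$$\{(z_0,z_1,z_2)\in S^5\subset\mathbb C^3:\ |z_1|=|z_2|\},$$
with three points marked on the singular circle $z_1=z_2=0$. A self-dual mezzoperversity on $X$ is a choice of one line in $H^1(T^2;\mathbb R)$ for each edge.

Assign a circle subgroup $G_e\subset T^2$ to each edge $e$. Form a space $M$ from $\Delta\times T^2$ by dividing the torus over each $x\in\partial\Delta$ by the subgroup generated by those $G_e$ with $x\in\bar e$. There is a quotient map $\pi:M\to X$. We make two choices.

- If every $G_e$ is $S^1\times1$, then $M=S^3\times S^1$.
- If the $G_e$ are $S^1\times1$, $1\times S^1$ and the diagonal, then $M=\mathbb{CP}^2$. In barycentric coordinates the identification is $(t,\theta)\mapsto[t_0:t_1\theta_1:t_2\theta_2]$.

Orient $X$ from $\mathbb{CP}^2$, and orient $S^3\times S^1$ from $X$. In both cases $\pi$ is a product over each stratum and a homeomorphism over the regular part. Its other fibres are points or circles. Hence $R\pi_*\mathbb R_M$ is a constructible form that satisfies (a). Its stalk cohomology lies in degrees $0$ and $1$, and all singular strata have codimension at least $3$, so it also satisfies (b).

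We obtain two SD sheaves on the same stratified space, and so two self-dual mezzoperversities $\mathcal W_0$ and $\mathcal W_1$. Their signatures are
$$\operatorname{sign}(X,\mathcal W_0)=\operatorname{sign}(S^3\times S^1)=0,\qquad \operatorname{sign}(X,\mathcal W_1)=\operatorname{sign}(\mathbb{CP}^2)=1 .$$

For the second assertion, note that the cone on a four-dimensional pair $(Z,\mathcal W)$ of signature zero is a Cheeger space with boundary. The only extra datum needed is a Lagrangian in $H^2(Z;S_{\mathcal W})$ at the vertex, and one exists because the signature is zero. Apply this to $(X,\mathcal W_0)$ and to $(X,\mathcal W_1)\sqcup-\mathbb{CP}^2$. If mezzoperversities are forgotten, $X$ is thus Cheeger cobordant both to the empty set and to $\mathbb{CP}^2$. ∎

**Remark.** The argument for independence in [ALMP, §4.4] stratifies $X\times[0,1]$ with cuts at $\frac12$. The new links are suspensions, and the argument uses the vanishing of their middle intersection homology. However, the group that must contain a Lagrangian is the middle cohomology of the link *with the mezzoperversity already chosen*, and this group need not vanish. Our $X$ is itself a suspension, so $IH_2^{\bar m}(X)=0$, yet $H^2(X;S_{\mathcal W_1})=\mathbb R$. The phenomenon is akin to Wall's non-additivity of the signature [Wa].

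**Proof of Theorem B(2).** Let $n=\dim X$, and let $\Sigma$ be the closure of the non-Witt strata. The open set $X\setminus\Sigma$ is a Witt space, so every SD sheaf restricts there to the intersection complex with its orientation pairing. By (2), the class $[S_{\mathcal W}]-[S_{\mathcal W'}]$ comes from $W_n(\Sigma)$.

Let $T$ be a stratum of $\Sigma$, of codimension $2l+1$ in $X$. A form $K$ of dimension $n$ on $T$ pairs the local systems $\mathcal H^i(K)$ and $\mathcal H^{2l+1-i}(K)$. Duality therefore exchanges the outer terms of the truncation triangle
$$\tau_{\le l}K\longrightarrow K\longrightarrow\tau_{>l}K .$$
This triangle is unique up to unique isomorphism, so it is self-dual and $K$ is metabolic. Thus $W_n(T)=0$.

By (2) and induction on the number of strata, $W_n(\Sigma)=0$. Hence $[S_{\mathcal W}]=[S_{\mathcal W'}]$ in $W_n(X)$, and the signatures agree. By (s2) and (4), so do the L-classes. ∎
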